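\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\dist}{dist}

\title{Failure of finite dimensionality for $p$-harmonic functions of
polynomial growth under doubling and Poincar\'e inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract.}
Colding and Minicozzi showed that volume doubling and a Poincar\'e inequality
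force the harmonic functions of a given polynomial growth to form a
finite-dimensional space, and Kleiner proved the same for groups of polynomial
growth. We show that both theorems fail for $p$-harmonic functions for every
$1<p<\infty$ with $p\ne2$. In our examples the solutions of a fixed growth
contain an isometric copy of $\ell^\infty$. This happens already for linear
growth in $\R^3$ with a smooth Muckenhoupt weight, and it happens on Cayley
graphs of nilpotent groups. For $p>2$ it happens on the standard lattice $\Z^n$
when $(n-2)(p-2)>2$, and for a constant coefficient equation of $p$-Laplace type
in unweighted $\R^3$. By sphericalization we obtain compact spaces carrying an
infinite-dimensional set of $p$-harmonic functions with one simple pole.}

\medskip
\noindent{\small\emph{Key words and phrases}: Cayley graph, doubling measure,
Liouville theorem, Muckenhoupt weight, $p$-harmonic function, Poincar\'e
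inequality, polynomial growth, sphericalization.}

\medskip
\noindent{\small\emph{Mathematics Subject Classification} (2020):
Primary: 31E05; Secondary: 20F69, 31C20, 31C45, 35B53, 35J92.}

\section{Introduction}

An entire harmonic function in $\R^n$ which grows at most like $|x|^k$ is a
polynomial, and so is determined by finitely many parameters. Yau~\cite{Yau}
conjectured that this finiteness persists on complete manifolds with nonnegative
Ricci curvature. Colding--Minicozzi~\cite{CM} proved the conjecture and found
that only two properties of the space are needed: a doubling measure and a
Poincar\'e inequality. In this paper we ask whether the same two properties give
finiteness for $p$-harmonic functions, $1<p<\infty$, and show that the answer
is negative for every $p\neq2$.

Let $X=(X,d,\mu)$ be a complete unbounded metric space with a doubling measure
supporting a $p$-Poincar\'e inequality, and fix $a\in X$. Much of the linear
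theory survives in this setting. Kinnunen--Shanmugalingam~\cite{KS} obtained
H\"older continuity, the Harnack inequality and the Liouville theorem for
bounded $p$-harmonic functions, see also Bj\"orn--Bj\"orn~\cite{BBbook},
\cite{BBLiouville}. Under some additional assumptions,
Bj\"orn--Bj\"orn--Li~\cite{BBL} used sphericalization to make infinity into an
ordinary boundary point, at which one value can be prescribed in the Dirichlet
problem. After the bounded solutions, the next class to understand is
\[
 \HH_p^k(X)=\Bigl\{v: v \text{ is $p$-harmonic in $X$ and }
   \sup_{x\in X}\frac{|v(x)|}{(1+d(x,a))^k}<\infty\Bigr\},
\]
i.e.\ the functions with a pole of order at most $k$ at infinity.

Since $\HH_p^k(X)$ is in general not a vector space, we measure its size as
follows. We say that $\HH_p^k(X)$ \emph{contains $\ell^\infty$} if there are
functions $v_t\in\HH_p^k(X)$, $t\in\ell^\infty$, such that
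\begin{equation}\label{eq-isom}
 \sup_X|v_t-v_{t'}|=\|t-t'\|_{\ell^\infty}
 \quad\text{for all } t,t'\in\ell^\infty.
\end{equation}
In this case $\HH_p^k(X)$, with the topology of locally uniform convergence,
contains a homeomorphic copy of the Hilbert cube. It therefore has infinite
topological dimension, and no finite collection of continuous functionals,
linear or not, separates its elements.

Our first result concerns weighted $\R^n$, as studied in
Heinonen--Kilpel\"ainen--Martio~\cite{HKM}. There $d\mu=\om\,dx$ and the
$p$-harmonic functions are the solutions of
\begin{equation}\label{eq-W}
 \dvg(\om|\nabla v|^{p-2}\nabla v)=0.
\end{equation}
Recall that Muckenhoupt $A_p$ weights are doubling and support a
$p$-Poincar\'e inequality.

\begin{thm}\label{thm-weight}
Let $1<p<\infty$, $p\ne2$ and $n\ge3$. Then there is a positive weight
$\om\in A_p\cap C^\infty(\R^n)$ such that $\HH_p^1(\R^n,\om\,dx)$ contains
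$\ell^\infty$. If $p<2$, then $\om$ can be chosen in $A_1$.
\end{thm}

For $p=2$ the argument in~\cite{CM} applies to~\eqref{eq-W}, so $p=2$ is the
only exponent for which finite dimensionality holds for all $A_p$ weights on
$\R^3$. For dimension bounds and extensions in the linear case, see
Li~\cite{Li}, Li--Wang~\cite{LW} and Hua--Kell--Xia~\cite{HKX}.

The weights in Theorem~\ref{thm-weight} are made for the purpose. The next two
theorems show that the same failure occurs in homogeneous spaces. On the Cayley
graph of a group $\Gamma$ with a finite symmetric generating set $S$, a function
$v$ is $p$-harmonic if
\begin{equation}\label{eq-G}
 \Delta_pv(x):=\sum_{s\in S}J(v(xs)-v(x))=0 \quad\text{for all }x\in\Gamma,
 \qquad\text{where } J(\tau)=|\tau|^{p-2}\tau .
\end{equation}

\begin{thm}\label{thm-group}
\textup{(a)} If $p>2$ and $(n-2)(p-2)>2$, then $\HH_p^{n-1}(\Z^n)$ contains
$\ell^\infty$, where $\Z^n$ has its standard generators.

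\textup{(b)} If $1<p<2$, then there are $k<\infty$ and a Cayley graph of a
finitely generated nilpotent group $\Gamma$ such that $\HH_p^k(\Gamma)$
contains $\ell^\infty$.
\end{thm}

For instance, when $p>4$ the $p$-harmonic functions of quadratic growth on
$\Z^3$ form an infinite-dimensional set. All the graphs in
Theorem~\ref{thm-group} are doubling and support a $1$-Poincar\'e inequality.
For $p=2$, finite dimensionality goes back to Heilbronn~\cite{Heil} on $\Z^n$.
It holds on every group of polynomial growth, see Alexopoulos~\cite{Alex} and
Kleiner~\cite{Kl}, and in~\cite{Kl} it is the main step in a new proof of
Gromov's theorem. Thus Kleiner's theorem, too, holds precisely for $p=2$.

\begin{thm}\label{thm-norm}
Let $p>2$ and $p'=p/(p-1)$. Let $X$ be $\R^3=\R^2\times\R$, equipped with the
Lebesgue measure and the norm $\|(y,z)\|=(|y|^{p'}+|z|^{p'})^{1/p'}$. Then
$\HH_p^k(X)$ contains $\ell^\infty$ for all sufficiently large $k$.
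\end{thm}

This norm is uniformly convex and uniformly smooth, and the $p$-harmonic
functions are the solutions of
\begin{equation}\label{eq-N}
 \dvg_y(|\nabla_yv|^{p-2}\nabla_yv)+\partial_z(|\partial_zv|^{p-2}\partial_zv)=0.
\end{equation}
This is an unweighted $\mathcal A$-harmonic equation in the sense of~\cite{HKM},
with constant coefficients. As normed spaces satisfy the curvature-dimension
condition $CD(0,n)$, see Villani~\cite{Vil}, that condition does not restore
finite dimensionality either.

Combining the weights from Theorem~\ref{thm-weight} with~\cite{BBL} gives the
following result on isolated singularities.

\begin{cor}\label{cor-sph}
Let $1<p<\infty$ and $p\ne2$. Then there are a metric space
$(\widehat X,\hat d)$, homeomorphic to the $3$-sphere and equipped with a
doubling measure supporting a $p$-Poincar\'e inequality, and a point
$x_0\in\widehat X$ with the following property. The $p$-harmonic functions $v$
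in $\widehat X\setminus\{x_0\}$ for which $v(x)\,\hat d(x,x_0)$ is bounded
include a family $\{v_t\}_{t\in\ell^\infty}$ satisfying~\eqref{eq-isom} on
$\widehat X\setminus\{x_0\}$.
\end{cor}

All the proofs rest on one observation. The space $X$ has the Liouville
property, but a small perturbation $w$ of a $p$-harmonic function $u$ does not
see the geometry of $X$. It sees the linearized equation, whose coefficients
for~\eqref{eq-W} are comparable to $\om|\nabla u|^{p-2}$. Where the gradient is
small, this equation has an insulator if $p>2$ and a good conductor if $p<2$. We
choose $u$ so that there are infinitely many transient regions which are only
weakly coupled to each other. The value of $w$ at infinity can then be
prescribed separately in each region.

The last step is modelled on the construction of bounded $p$-harmonic functions
on spaces with several hyperbolic ends, as in Holopainen~\cite{Ho} and
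Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS}. Here, however, the ends are created
by $u$ and are not present in $X$. Another way in which nonlinearity destroys a
classical uniqueness statement in metric spaces, namely for Green functions, was
found by Bj\"orn--Bj\"orn--Eriksson-Bique--Zhou~\cite{BBEZ}.

Section~\ref{sect-prelim} collects notation and standard facts. In
Section~\ref{sect-pert} we give a criterion for~\eqref{eq-isom} and two ways of
verifying it. Theorems~\ref{thm-weight}, \ref{thm-group} and~\ref{thm-norm} are
proved in Sections~\ref{sect-weight}, \ref{sect-group} and~\ref{sect-norm},
which are independent of each other. Corollary~\ref{cor-sph} is deduced in
Section~\ref{sect-sph}.

\section{Notation and preliminaries}\label{sect-prelim}

\emph{Throughout the paper $1<p<\infty$, and $X$ is one of the following:
$\R^n$ with a positive smooth weight and equation~\eqref{eq-W}, the normed space
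with equation~\eqref{eq-N}, or an infinite Cayley graph with
equation~\eqref{eq-G}.}

\medskip

In the first two cases a function is \emph{$p$-harmonic} if it is a continuous
weak solution in $W^{1,p}_{\rm loc}$. In all three cases this agrees with the
definition by upper gradients, if graphs are regarded as metric graphs and
functions are extended linearly along the edges, see~\cite[Appendix~A]{BBbook}.
We shall only use the equations. A \emph{supersolution} is a function for which
the left-hand side of the equation is nonpositive (weakly), and $v$ is a
\emph{subsolution} if $-v$ is a supersolution.

The following facts can be found in~\cite[Chapters~3 and~6]{HKM}. For graphs
they are elementary, see Holopainen--Soardi~\cite{HS}.
\begin{itemize}
\item In a ball, the Dirichlet problem with Sobolev boundary data has a unique
solution, which minimizes the energy.
\item A subsolution which lies below a supersolution on the boundary of a ball
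does so also inside (the comparison principle).
\item Being a supersolution is a local property, and the minimum of two
supersolutions is a supersolution.
\item A locally uniformly bounded family of $p$-harmonic functions is locally
equicontinuous, and locally uniform limits of $p$-harmonic functions are
$p$-harmonic.
\end{itemize}

We write $a\lesssim b$ for $a\le Cb$, with $C$ depending only on the fixed data,
and $a\simeq b$ when $a\lesssim b$ and $b\lesssim a$. We also let
$\jb{x}=(1+|x|^2)^{1/2}$.

A weight $\om$ belongs to $A_1$ if its average over each cube (equivalently,
ball) is $\lesssim$ its infimum there. If $\om_1,\om_2\in A_1$, then
$\om_1+\om_2\in A_1$ and $\om_1\om_2^{1-p}\in A_p$. The weight $\jb{y}^{-b}$
belongs to $A_1(\R^2)$ when $0\le b<2$. Membership in $A_1$ or $A_p$ is preserved
if the weight is replaced by a comparable one, or is regarded as a function of
more variables. See~\cite[Chapter~15]{HKM} for these classes.

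\section{Bounded perturbations of a $p$-harmonic function}\label{sect-pert}

\emph{In this section $u$ is a fixed $p$-harmonic function in $X$.}

\medskip

Let $D_l$ be the ball with centre $a$ and radius $l$. For a bounded locally
Lipschitz function $f$, let $T_lf$ be the function which equals $f$ outside
$D_l$ and for which $u+T_lf$ solves the Dirichlet problem in $D_l$ with boundary
data $u+f$. By the comparison principle,
\begin{equation}\label{eq-mon}
 T_l0=0,\qquad T_l(f+c)=T_lf+c,\qquad T_lf\le T_lg\quad\text{if }f\le g,
\end{equation}
where $c\in\R$. In particular $|T_lf|\le\sup|f|$, so on each compact set the
functions $T_lf$ are equicontinuous for large $l$. Fix a nonprincipal ultrafilter
on the positive integers and let $Tf$ be the limit of $T_lf$ along it. The
convergence is locally uniform. Hence $u+Tf$ is $p$-harmonic in $X$, and $T$
inherits~\eqref{eq-mon}.

\begin{remark}\label{rmk-plane}
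We need one variant. Let $X=\R^2\times\R$ with a weight $\om=\om(y)$, and let
$u(y,z)=z$. We then take $f=f(y)$, let $D_l$ be discs in $\R^2$, and let $T_lf$
minimize
\[
 \int_{D_l}(1+|\nabla w|^2)^{p/2}\om\,dy
 \quad\text{among all } w\in f+W_0^{1,p}(D_l).
\]
The integrand is strictly convex, so~\eqref{eq-mon} follows in the usual way, by
testing with $(T_lf-T_lg)_+$. Integrating test functions with respect to $z$
shows that $z+T_lf(y)$ solves~\eqref{eq-W} in $D_l\times\R$. Everything in this
section therefore applies, with integrals taken over $\R^2$.
\end{remark}

Consider locally Lipschitz functions $\psi_j$, $j=1,2,\dots$, with values in
$[0,1]$, whose supports are pairwise disjoint and form a locally finite family.
We say that $\{\psi_j\}$ \emph{separates infinity} if
\begin{equation}\label{eq-sep}
 \inf\,(Tf-T(-f))=0\quad\text{for } f=L(1-\psi_j),
 \text{ whenever } j\ge1 \text{ and } L>0.
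\end{equation}
Note that $Tf\ge0\ge T(-f)$ for such $f$.

\begin{lem}\label{lem-crit}
If $u\in\HH_p^k(X)$, $k\ge0$, and some sequence $\{\psi_j\}$ separates infinity,
then $\HH_p^k(X)$ contains $\ell^\infty$.
\end{lem}

\begin{proof}
For $t\in\ell^\infty$, let $\psi_t=\sum_jt_j\psi_j$ and $v_t=u+T\psi_t$. Since
$|\psi_t-\psi_{t'}|\le\|t-t'\|_{\ell^\infty}$, it follows from~\eqref{eq-mon}
that $|v_t-v_{t'}|\le\|t-t'\|_{\ell^\infty}$. As $v_0=u$, this also shows that
$v_t\in\HH_p^k(X)$.

For the reverse inequality, fix $j$, choose
$L>2\max\{\|t\|_{\ell^\infty},\|t'\|_{\ell^\infty}\}$ and let $f=L(1-\psi_j)$.
Since $\sum_{i\ne j}\psi_i\le1-\psi_j$, we have $|\psi_t-t_j|\le f$. Hence
$T(-f)\le T\psi_t-t_j\le Tf$, and similarly for $t'$. Thus
\[
 |v_t-v_{t'}-(t_j-t_j')|\le Tf-T(-f),
\]
and~\eqref{eq-sep} gives $\sup_X|v_t-v_{t'}|\ge|t_j-t'_j|$.
\end{proof}

We shall verify~\eqref{eq-sep} either by barriers or by an energy estimate.

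\begin{lem}\label{lem-barrier}
Assume that for each $j\ge1$ and $L>0$ there are locally Lipschitz functions
$b^\pm\ge L(1-\psi_j)$ such that $u+b^+$ is a supersolution, $u-b^-$ is a
subsolution and $\inf_X(b^++b^-)=0$. Then $\{\psi_j\}$ separates infinity.
\end{lem}

\begin{proof}
With $f=L(1-\psi_j)$, the comparison principle gives $T_lf\le b^+$ and
$T_l(-f)\ge-b^-$ for all $l$.
\end{proof}

\begin{lem}\label{lem-energy}
For equation~\eqref{eq-W}, let
\[
 \Phi_w=(|\nabla u|+|\nabla w|)^{p-2}|\nabla w|^2
 \quad\text{and}\quad \EE(w)=\int\Phi_w\,\om\,dx .
\]
Then $\EE(T_lf)\lesssim\EE(f)$, with a constant depending only on $p$.
\end{lem}

\begin{proof}
We use the standard consequence of Taylor's formula
\[
 F(\xi,\zeta):=|\xi+\zeta|^p-|\xi|^p-p|\xi|^{p-2}\xi\cdot\zeta
 \simeq(|\xi|+|\zeta|)^{p-2}|\zeta|^2,
\]
cf.\ Diening--Ettwein~\cite{DE}. Let $w=T_lf$. As $u$ is $p$-harmonic and
$w-f\in W_0^{1,p}(D_l)$, we have
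$\int_{D_l}|\nabla u|^{p-2}\nabla u\cdot\nabla(w-f)\,\om\,dx=0$. The minimizing
property of $u+w$ therefore gives
\[
 \int_{D_l}F(\nabla u,\nabla w)\,\om\,dx\le\int_{D_l}F(\nabla u,\nabla f)\,\om\,dx.
\]
Since $w=f$ outside $D_l$, the lemma follows.
\end{proof}

\section{Weighted $\R^n$ and linear growth}\label{sect-weight}

\emph{In this section $x=(y,z)\in\R^2\times\R$, and $(r,\theta)$ are polar
coordinates for $y$.}

\medskip

It is enough to prove Theorem~\ref{thm-weight} for $n=3$, since both the weight
and the solutions can be regarded as functions on $\R^n$ which do not depend on
the remaining variables.

\subsection{Insulating walls for $p>2$}

Fix $1<b<s<\min\{2,p-1\}$. Let $Z\subset\R^2$ be the union of the closed rays
$\theta=0$ and $\theta=2^{-j}$, $j\ge1$, and let $\rho(y)=1+\dist(y,Z)$. Choose a
positive $\om\in C^\infty(\R^2)$ such that
\begin{equation}\label{eq-om-large}
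 \om(y)\simeq\jb{y}^{-b}\rho(y)^s,
\end{equation}
for instance by mollifying the right-hand side at the unit scale.

\begin{lem}\label{lem-Ap}
The weight~\eqref{eq-om-large} belongs to $A_p$.
\end{lem}

\begin{proof}
It suffices to show that $\rho^{-\alpha}\in A_1(\R^2)$ for
$\alpha=s/(p-1)<1$. Let $B=B(y_0,\tau)$, $R=|y_0|+2\tau$ and $0<\eps<1$. Within
$2B$, the rays with $2^{-j}\le\eps\tau/R$ lie at distance at most $\eps\tau$ from
the ray $\theta=0$. The angles of the remaining rays that meet $2B$ exceed
$\eps\tau/R$ and lie in an interval of length $\lesssim\tau/R$, so there are
$\lesssim\log(2/\eps)$ such rays. Consequently,
\[
 |\{y\in B:\dist(y,Z)<\eps\tau\}|\lesssim\eps\log(2/\eps)\,|B|,
\]
and the average of $\rho^{-\alpha}$ over $B$ is $\lesssim\tau^{-\alpha}$. This is
the $A_1$ condition if $\rho(y_0)\le2\tau$. Otherwise $\rho\simeq\rho(y_0)$ in
$B$ and there is nothing to prove.
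\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-weight} for $p>2$]
Let $u=z$ and work in the plane, as in Remark~\ref{rmk-plane}. Let $S_j$ be the
sector $2^{-j-1}<\theta<2^{-j}$ and
\[
 \psi_j(y)=\chi_{S_j}(y)\min\{1,(\dist(y,Z)-1)_+\}.
\]
The supports are disjoint, and they are locally finite since $|y|\gtrsim2^j$ on
the support of $\psi_j$. Fix $j$ and $L$, allow constants to depend on them, and
let $f=L(1-\psi_j)$. The gradient of $f$ is bounded and is supported within
distance $2$ of two rays, where $\om\simeq\jb{y}^{-b}$. As $b>1$, we get
$\EE(\pm f)<\infty$.

Let $w=T_l(\pm f)$. Since $|\nabla u|=1$ and $p>2$, Lemma~\ref{lem-energy} gives
$\int|\nabla w|^2\om\,dy\lesssim1$, uniformly in $l$. Let $I$ be the middle third
of $(2^{-j-1},2^{-j})$. For $\theta\in I$ and large $r$ we have $f=0$ and
$\om\simeq r^{s-b}$. In particular, $w=0$ on these rays outside $D_l$.
Integrating along them, we obtain for large $R$ and $l>R$ that
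\[
 \int_I|w(R,\theta)|\,d\theta\le\int_I\int_R^\infty|\nabla w|\,dr\,d\theta
 \lesssim\biggl(\int|\nabla w|^2\om\,dy\biggr)^{1/2}
   \biggl(\int_R^\infty\frac{dr}{r^{1+s-b}}\biggr)^{1/2}
 \lesssim R^{(b-s)/2}.
\]
The same bound then holds for $T(\pm f)$. Letting $R\to\infty$
gives~\eqref{eq-sep}, and Lemmas~\ref{lem-crit} and~\ref{lem-Ap} complete the
proof.
\end{proof}

\subsection{Conducting sectors for $p<2$}

Here we first choose $u$, with small gradient near infinitely many sectors of
the plane $z=0$, and then solve for the weight. Fix
\begin{equation}\label{eq-par}
 p-1<s<1,\qquad \gamma=\frac{s}{p-1}>1,\qquad 1<b<2+s-p,
\end{equation}
and note that $b<2$. Let $I_j$ be the closed interval with centre $4^{-j}$ and
radius $4^{-j-1}$, $j\ge1$. The doubled intervals $2I_j$ are pairwise disjoint.
Choose a smooth function $\eta\ge0$ on the circle whose zero set is exactly
$\{0\}\cup\bigcup_jI_j$, and a smooth function $\de\ge1$ on $\R^2$ such that
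\[
 \de(y)=1+r\eta(\theta)\quad\text{for } r\ge1.
\]
Since $\eta$ is smooth and nonnegative, $(\eta')^2\lesssim\eta$. Hence
\begin{equation}\label{eq-delta}
 \de\lesssim\jb{y},\qquad|\nabla\de|^2\lesssim\frac{\de}{\jb{y}}\lesssim1,\qquad
 |D^2\de|\lesssim\frac1{\jb{y}}.
\end{equation}

\begin{lem}\label{lem-u}
There are $u\in C^\infty(\R^3)$ and a positive $\om\in A_1\cap C^\infty(\R^3)$
such that $u$ solves~\eqref{eq-W}, $|u|\le|z|$,
\begin{equation}\label{eq-om-small}
 |\nabla u|\simeq\min\Bigl\{1,\frac{|z|+\de}{\jb{y}}\Bigr\}^{\gamma}
 \quad\text{and}\quad
 \om\simeq\jb{y}^{-b}+\frac{\jb{y}^{s-b}}{(|z|+\de)^s}.
\end{equation}
\end{lem}

\begin{proof}
{\bf Step 1:} (The function $u$)
Let $\Lambda$ be smooth and nondecreasing on $(0,\infty)$, with
$\Lambda(q)=q^{\gamma/2}$ for $q\le\frac12$ and $\Lambda(q)=1$ for $q\ge1$. Then
$\kappa(q)=q\Lambda'(q)/\Lambda(q)\ge0$, and both $\kappa(q)$ and $q\kappa'(q)$
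are bounded. Put
\[
 A=z^2+\de^2,\qquad q=A/\jb{y}^2\qquad\text{and}\qquad U=z\Lambda(q).
\]
Then $\partial_zU=\Lambda(q)(1+2\kappa(q)z^2/A)\simeq\Lambda(q)$ and
\[
 V:=\frac{\nabla_yU}{\partial_zU}
   =\frac{z\kappa(q)\nabla_y\log q}{1+2\kappa(q)z^2/A}.
\]
This smooth vector field vanishes for $|z|\ge\jb{y}$. For $|z|\le\jb{y}$, let
$M=\de|\nabla\de|/A+1/\jb{y}$. The $y$-gradients of $\log q$, $\kappa(q)$ and
$z^2/A$ are all $\lesssim M$. Using~\eqref{eq-delta} and $|z|\de\le A$, we see
that $|z|M\lesssim1$ and
\[
 |z|M^2+|z|\,|D_y^2\log q|
 \lesssim\frac{|z|(|\nabla\de|^2+\de|D^2\de|)}{A}+\frac{|z|}{\jb{y}^2}
 \lesssim\frac1{\jb{y}}.
\]
Thus $|V|\lesssim1$ and $|{\dvg_yV}|\lesssim1/\jb{y}$.

Fix $0<\eps\le\frac14$ with $\eps|V|\le1$ and let $u(y,z)=\eps U(y,z/\eps)$. Then
$|u|\le|z|$ and $\nabla u=(W,1)\,\partial_zu$, where $W(y,z)=\eps V(y,z/\eps)$.
This gives the first part of~\eqref{eq-om-small}.

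{\bf Step 2:} (The weight)
As $W$ is smooth and $|W|\le1$, the solutions of $y'(z)=W(y(z),z)$, $y(0)=y_0$,
exist for all $z$ and foliate $\R^3$. The formula
\[
 m(y(z),z)=\jb{y_0}^{-b}\exp\biggl(-\int_0^z(\dvg_yW)(y(\tau),\tau)\,d\tau\biggr)
\]
defines a positive smooth solution of $\partial_zm+\dvg_y(mW)=0$. If $(y(z),z)$
lies in the support of $W$, then
$|z|\le\eps\jb{y(z)}\le\frac14(\jb{y_0}+|z|)$, i.e.\ $|z|\le\frac13\jb{y_0}$.
It follows that $|y(z)-y_0|\le\frac13\jb{y_0}$ for all $z$, and that the integral
above is uniformly bounded. Hence $m\simeq\jb{y}^{-b}$. Let
\[
 \om=\frac{m}{|\nabla u|^{p-2}\,\partial_zu}.
\]
Then $\om|\nabla u|^{p-2}\nabla u=m(W,1)$ is divergence free, and
$\om\simeq\jb{y}^{-b}|\nabla u|^{1-p}$, which is the second part
of~\eqref{eq-om-small}.

{\bf Step 3:} (The $A_1$ condition)
Only the last term in~\eqref{eq-om-small} needs to be checked. Note that
$\jb{y}^{s-b}\in A_1(\R^2)$. On a cube with side length $\tau$, the Lipschitz
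function $|z|+\de$ is either comparable to a constant or $\lesssim\tau$. The
first case is immediate. In the second we use that $(|z|+\de)^{-s}\le|z|^{-s}$,
whose average over any interval of length $\tau$ is $\lesssim\tau^{-s}$ since
$s<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-weight} for $p<2$]
Let $u$ and $\om$ be as in Lemma~\ref{lem-u}. On the unit sphere, choose a smooth
function with values in $[0,1]$ which equals $1$ in a neighbourhood of the arc
$\{\theta\in I_j,\ z=0\}$ and is supported in $\{\theta\in2I_j,\ |z|\le|y|\}$.
Extend it to be constant on rays, and let $\psi_j$ be its product with a radial
cutoff function which is $0$ for $|x|\le j$ and $1$ for $|x|\ge j+1$. The
supports are disjoint and locally finite.

Fix $j$ and $L$, allow constants to depend on them, and let $f=L(1-\psi_j)$. For
large $x$ in the support of $\nabla f$, the direction $x/|x|$ stays away from the
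set $\{z=0,\ \eta(\theta)=0\}$. There we thus have
$|z|+\de\simeq\jb{y}\simeq|x|$, and so $|\nabla u|\simeq1$ and
$\om\simeq|x|^{-b}$. Since $p<2$, we have
$\Phi_f\le\min\{|\nabla f|^p,|\nabla u|^{p-2}|\nabla f|^2\}$. Therefore
\[
 \EE(\pm f)\lesssim1+\int_{|x|>1}|x|^{-2-b}\,dx<\infty.
\]

Let $w=T_l(\pm f)$. By Lemma~\ref{lem-energy}, $\EE(w)\lesssim1$ uniformly in
$l$. Considering separately the cases $|\nabla w|\le|\nabla u|$ and
$|\nabla w|>|\nabla u|$ shows that
\[
 |\nabla w|\lesssim|\nabla u|+\Phi_w^{1/p}.
\]
For $(\theta,z)\in\Sigma:=I_j\times(-1,1)$ and large $r$ we have $\de=1$, and
hence
\[
 f=0,\qquad|\nabla u|\simeq r^{-\gamma}\qquad\text{and}\qquad\om\simeq r^{s-b}.
\]
Integrating in $r$ and using H\"older's inequality, we obtain for large $R$ and
$l>R+1$ that
\[
 \int_\Sigma|w(R,\theta,z)|\,d\theta\,dz
 \lesssim\int_R^\infty\frac{dr}{r^{\gamma}}
  +\EE(w)^{1/p}\biggl(\int_R^\infty\frac{dr}{r^{(1+s-b)/(p-1)}}\biggr)^{1-1/p}.
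\]
Both integrals converge, by~\eqref{eq-par}. The right-hand side thus tends to $0$
as $R\to\infty$, uniformly in $l$. This gives~\eqref{eq-sep}, and
Lemma~\ref{lem-crit} completes the proof.
\end{proof}

\section{Lattices and nilpotent groups}\label{sect-group}

\subsection{The lattice $\Z^n$ for $p>2$}

\emph{In this subsection $m=n-1\ge2$, $\beta=p-2>0$ and $(m-1)\beta>2$.}

\medskip

We identify $\Z^m$ with the set of points $\xi$ whose coordinates are odd
integers, and let $U(\xi)=\xi_1\xi_2\cdots\xi_m$. Since $U$ is affine in each
variable, $\Delta_pU=0$. Write $\nabla_eh$ for the increment of $h$ along the
edge $e$. If $e$ has direction $i$, then
\[
 |\nabla_eU|^{p-2}\simeq a_e:=\prod_{j\ne i}|\xi_j|^\beta.
\]
These conductances satisfy a Hardy inequality with a weight that grows at
infinity.

\begin{lem}\label{lem-Hardy}
Let $\nu=\min\{\beta,(m-1)\beta-2\}>0$. Then for all finitely supported $h$,
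\[
 \sum_\xi|\xi|^\nu h(\xi)^2\lesssim\sum_ea_e|\nabla_eh|^2.
\]
\end{lem}

\begin{proof}
We first show that in two variables, for every $\beta>0$,
\begin{equation}\label{eq-Hardy2}
 \sum_\xi|\xi|^{\beta-2}h(\xi)^2\lesssim\sum_ea_e|\nabla_eh|^2.
\end{equation}
By symmetry it is enough to sum over the positive quadrant. For $k\ge0$, let
$I_k$ and $K_k$ be the sets of odd integers in $[2^k,2^{k+1})$ and
$[1,2^{k+2})$, respectively. The sets
\[
 C_k=(K_k\times I_k)\cup(I_k\times K_k)
\]
cover the quadrant with bounded overlap, and $|\xi|\simeq2^k$ on $C_k$. Let $E_k$
be the sum of $a_e|\nabla_eh|^2$ over the edges in $C_k$, and let $h_k$ be the
mean of $h$ over $I_k\times I_k$.

The horizontal edges in $K_k\times I_k$ and the vertical edges in
$I_k\times K_k$ have $a_e\ge2^{k\beta}$. The Poincar\'e inequalities on these
rows and columns, and on the square $I_k\times I_k$, therefore give
\begin{equation}\label{eq-PI-cross}
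 \sum_{C_k}|h-h_k|^2\lesssim2^{k(2-\beta)}E_k.
\end{equation}
Both $C_k$ and $C_{k+1}$ contain $I_{k+1}\times I_k$, which has $\simeq4^k$
points. Hence $|h_k-h_{k+1}|^2\lesssim2^{-k\beta}(E_k+E_{k+1})$. As $h_k=0$ for
large $k$, it follows that
\[
 2^{k\beta/2}|h_k|\lesssim\sum_{i\ge k}2^{(k-i)\beta/2}E_i^{1/2},
 \quad\text{and thus}\quad
 \sum_k2^{k\beta}h_k^2\lesssim\sum_kE_k.
\]
Together with~\eqref{eq-PI-cross}, this proves~\eqref{eq-Hardy2}.

In $m$ variables, apply~\eqref{eq-Hardy2} to each pair of variables, multiply by
the product of $|\xi_j|^\beta$ over the remaining ones, and sum. If
$\tau_1\le\dots\le\tau_m$ are the absolute values of the coordinates of $\xi$,
then the pair of the two smallest contributes to $h(\xi)^2$ a weight comparable
to $\tau_2^{\beta-2}\prod_{j\ge3}\tau_j^\beta$. This equals $\tau_m^\nu$ if
$m=2$, and is at least $\tau_2^{(m-2)\beta-2}\tau_m^\beta\ge\tau_m^\nu$ if
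$m\ge3$.
\end{proof}

The next lemma says that a constant source can be absorbed by a perturbation of
$U$ which vanishes at infinity. Nothing like this is possible for $p=2$.

\begin{lem}\label{lem-source}
For every $A>0$ there is $w\ge0$ on $\Z^m$ such that $\Delta_p(U+w)=-A$ and
$w(\xi)\to0$ as $|\xi|\to\infty$.
\end{lem}

\begin{proof}
By convex minimization there is $w_l$ which vanishes outside the ball of radius
$l$ in $\Z^m$ and solves $\Delta_p(U+w_l)=-A$ in it. By comparison, $w_l\ge0$.
Fix $N\ge1$ with $N\nu>m$. Testing the equations for $U+w_l$ and $U$ with $w_l^N$
gives
\[
 \sum_e\bigl(J(\nabla_eU+\nabla_ew_l)-J(\nabla_eU)\bigr)\nabla_e(w_l^N)
 =A\sum_\xi w_l^N.
\]
Since $p>2$, we have $(J(\sigma+\tau)-J(\sigma))/\tau\gtrsim|\sigma|^{p-2}$ for
$\tau\ne0$. Also,
$\nabla_ew_l\,\nabla_e(w_l^N)\gtrsim|\nabla_e(w_l^{(N+1)/2})|^2$. Hence, by
Lemma~\ref{lem-Hardy} and H\"older's inequality,
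\[
 \sum_\xi|\xi|^\nu w_l^{N+1}\lesssim A\sum_\xi w_l^N
 \le A\biggl(\sum_\xi|\xi|^\nu w_l^{N+1}\biggr)^{N/(N+1)}
      \biggl(\sum_\xi|\xi|^{-N\nu}\biggr)^{1/(N+1)}.
\]
The last sum is finite, so $\{w_l\}$ is bounded in $\ell^{N+1}$. A subsequence
converges pointwise, and its limit has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-group}\,\textup{(a)}]
On $\Z^n=\Z^m\times\Z$, let $u(\xi,z)=U(\xi)$ and $\psi_j=\chi_{\{z=j\}}$. Then
$u\in\HH_p^{n-1}(\Z^n)$. Given $j$ and $L$, let $w$ be as in
Lemma~\ref{lem-source} with $A=2L^{p-1}$, and put
\[
 b^+=L(1-\psi_j)+w(\xi)\quad\text{and}\quad
 b^-=L(1-\psi_j)+w(-\xi_1,\xi_2,\dots,\xi_m).
\]
The two edges in the $z$-direction contribute at most $2L^{p-1}$ to
$\Delta_p(u+b^+)$, and the other edges contribute $-A$. So $u+b^+$ is a
supersolution. Since $U$ is odd in $\xi_1$, it follows that $u-b^-$ is a
subsolution. Finally, $b^\pm(\xi,j)\to0$ as $|\xi|\to\infty$, and
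Lemmas~\ref{lem-barrier} and~\ref{lem-crit} apply.
\end{proof}

\subsection{A nilpotent group for $p<2$}

When $p<2$, it is the edges with large increments that conduct poorly. We
therefore use a group made of copies of $\Z^2$ on which $u$ is constant, while
the increments between the copies grow polynomially.

\begin{proof}[Proof of Theorem~\ref{thm-group}\,\textup{(b)}]
{\bf Step 1:} (The group)
Choose an integer $N>1/(2-p)$ and let $P(y)=1+|y|^{2N}$, $y\in\Z^2$. Let
$\mathcal Q$ be the additive group of polynomials generated by the translates of
$P$. Let $\Gamma=\mathcal Q\rtimes\Z^2$, with the product
\[
 (Q,y)(Q',y')=(Q+Q'(\,\cdot+y),\,y+y').
\]
It is generated by $S=\{(\pm P,0),(0,\pm e_1),(0,\pm e_2)\}$. All commutators lie
in $\mathcal Q$, and taking a further commutator lowers the degree of the
polynomial, so $\Gamma$ is nilpotent.

Let $u(Q,y)=Q(0)$. Right multiplication by $(0,\pm e_i)$ changes $y$ by
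$\pm e_i$ and preserves $u$. Right multiplication by $(\pm P,0)$ preserves $y$
and changes $u$ by $\pm P(y)$. Hence $\Delta_pu=0$. On words of length $l$ we
have $|y|\le l$ and $|u|\le l(1+l^{2N})$, so $u\in\HH_p^{2N+1}(\Gamma)$.

{\bf Step 2:} (A potential on $\Z^2$)
Let $\varphi_l\ge0$ vanish outside the ball of radius $l$ in $\Z^2$ and solve
$\Delta_p\varphi_l=-P^{p-2}$ in it. By the choice of $N$ we have
$P^{p-2}\in\ell^1(\Z^2)$. Since $p<2$, the Sobolev inequality on $\Z^2$ holds
with the exponent $p^*=2p/(2-p)$. Thus
\[
 \|\varphi_l\|_{\ell^{p^*}}^p\lesssim\sum_e|\nabla_e\varphi_l|^p
 =\sum_yP^{p-2}\varphi_l\lesssim\|\varphi_l\|_{\ell^\infty}
 \le\|\varphi_l\|_{\ell^{p^*}}.
\]
A subsequence therefore converges pointwise to some $\varphi\ge0$ with
$\Delta_p\varphi=-P^{p-2}$ and $\varphi(y)\to0$ as $|y|\to\infty$.

{\bf Step 3:} (Barriers)
Let $\psi_j=\chi_{\{u=j\}}$ and $b^\pm=L(1-\psi_j)+A\varphi(y)$. Since $\psi_j$
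depends only on $u$, at each point of $\Gamma$ we have
\[
 \pm\Delta_p(u\pm b^\pm)=-A^{p-1}P^{p-2}+J(P+c_1)-J(P+c_2)
\]
for some $|c_1|,|c_2|\le L$. Moreover, $|J(P+c_1)-J(P+c_2)|\le CP^{p-2}$, with
$C$ depending only on $p$ and $L$. This follows from the mean value theorem if
$P\ge2L$, and is trivial if $1\le P<2L$. For $A^{p-1}\ge C$, the function $u+b^+$
is thus a supersolution and $u-b^-$ is a subsolution. As $u(jP,y)=j$, we have
$b^\pm(jP,y)=A\varphi(y)\to0$ when $|y|\to\infty$. Lemmas~\ref{lem-barrier}
and~\ref{lem-crit} complete the proof.
\end{proof}

\section{An equation with constant coefficients}\label{sect-norm}

\emph{In this section $p>2$, $x=(y,z)\in\R^2\times\R$ and $r=|y|$.}

\medskip

We use the following result, see Aronsson~\cite{Ar} and
Lundstr\"om--Singh~\cite[Section~3]{LS}. For each integer $N\ge2$, the planar
sector with opening $\pi/N$ carries a positive solution of the Euclidean
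$p$-Laplace equation which vanishes on the sides, is homogeneous of some degree
$\la_N>1$, and has nonvanishing gradient on the closed sector except at the
origin. Moreover, $\la_N\to\infty$ as $N\to\infty$.

Odd reflections extend this function to a solution $U$ in all of $\R^2$, which is
smooth away from the origin. Fix $N$ and $\sigma>0$ so that $\la=\la_N$ satisfies
\begin{equation}\label{eq-la}
 (\la-1)(p-2-\sigma)\ge2.
\end{equation}
Let $g=|\nabla U|\simeq r^{\la-1}$. The Euclidean $p$-Laplacian of a function $v$
without critical points is $|\nabla v|^{p-2}\mathcal Nv$, where
\[
 \mathcal Nv=\sum_{i,j}a_{ij}(\nabla v)\,\partial_{ij}v
 \quad\text{and}\quad a_{ij}(\xi)=\de_{ij}+(p-2)\frac{\xi_i\xi_j}{|\xi|^2}.
\]
Let $\mathcal L$ be the linearization of $\mathcal N$ at $U$. The next lemma is a
variant of the observation by Bennewitz--Lewis~\cite{BL} that $\log g$ is a
subsolution of the linearized equation when $p>2$.

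\begin{lem}\label{lem-lin}
There is $c>0$ such that $\mathcal L(g^{-\sigma})\le-cg^{-\sigma}/r^2$ in
$\R^2\setminus\{0\}$.
\end{lem}

\begin{proof}
Differentiating $\mathcal NU=0$ gives $\mathcal L\partial_kU=0$. Hence, with
$\Psi(\xi)=|\xi|^{-\sigma}$,
\[
 \mathcal L(g^{-\sigma})
 =\sum_{i,j,k,l}a_{ij}(\nabla U)\,\partial_{kl}\Psi(\nabla U)\,
   \partial_{ki}U\,\partial_{lj}U .
\]
At a given point, use an orthonormal frame whose first vector is $\nabla U/g$.
Then, for some $\alpha,\beta\in\R$,
\[
 (a_{ij})=\begin{pmatrix}p-1&0\\0&1\end{pmatrix},\quad
 D^2U=\begin{pmatrix}\alpha&\beta\\\beta&(1-p)\alpha\end{pmatrix},\quad
 D^2\Psi=\frac{\sigma}{g^{\sigma+2}}\begin{pmatrix}\sigma+1&0\\0&-1\end{pmatrix}.
\]
Consequently,
\[
 \mathcal L(g^{-\sigma})
 =-\sigma(p-2-\sigma)\,g^{-\sigma-2}\bigl((p-1)\alpha^2+\beta^2\bigr).
\]
Euler's identity $D^2U\,y=(\la-1)\nabla U$ gives $|D^2U|\gtrsim g/r$, which
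completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-norm}]
The function $u(y,z)=U(y)$ solves~\eqref{eq-N} and belongs to $\HH_p^\la(X)$. Let
$\psi_j=\psi(z-j)$, where $\psi\in C_0^\infty((-\frac12,\frac12))$,
$0\le\psi\le1$ and $\psi(0)=1$. Fix $j$ and $L$, and let $f=L(1-\psi_j)$. Since
$p>2$, the function $\partial_zJ(\partial_zf)$ is bounded, say by $C_0$.

Let $h=Ag^{-\sigma}$, with $h=\infty$ for $y=0$, and let $G=\{h<2L\}$. Note that
$\inf_Gr\to\infty$ as $A\to\infty$. By homogeneity,
\[
 |\nabla h|\lesssim\frac hr,\qquad|D^2h|\lesssim\frac h{r^2}
 \qquad\text{and}\qquad|D^2U|\lesssim\frac gr,
\]
with constants independent of $A$. In $G$ we have
$|\nabla h|/g\lesssim Lr^{-\la}$, which is small for large $A$. Taylor's formula
for $a_{ij}$ and Lemma~\ref{lem-lin} then show that, for large $A$,
\[
 \pm\mathcal N(U\pm h)=\mathcal Lh+O\Bigl(\frac{h}{r^2}\frac{L}{r^\la}\Bigr)
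 \le-\frac{ch}{2r^2}\quad\text{in }G.
\]
By~\eqref{eq-la}, $g^{p-2}h/r^2\gtrsim A$ for $r\ge1$. Thus, for large $A$,
\[
 \pm|\nabla(U\pm h)|^{p-2}\mathcal N(U\pm h)\le-C_0\quad\text{in }G.
\]
As $U\pm h$ depends only on $y$, and $f$ only on $z$, it follows that $u+h+f$ is
a supersolution and $u-h-f$ is a subsolution of~\eqref{eq-N} in $G$.

Let $b^\pm=\min\{h+f,L\}\ge f$. In $G$, the function $u+b^+$ is the minimum of
two supersolutions, while it equals $u+L$ in the open set $\{h>L\}$. These two
sets cover $\R^3$, so $u+b^+$ is a supersolution in $\R^3$. In the same way,
$u-b^-$ is a subsolution. Since $b^\pm(y,j)\to0$ as $|y|\to\infty$,
Lemmas~\ref{lem-barrier} and~\ref{lem-crit} show that $\HH_p^k(X)$ contains
$\ell^\infty$ for all $k\ge\la$.
\end{proof}

\section{Poles under sphericalization}\label{sect-sph}

The sphericalization $(\widehat X,\hat d)$ of a proper unbounded space $X$ is its
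one-point compactification, with a metric satisfying
$\hat d(x,\infty)=1/(1+d(x,a))$. Equip it with the measure
$d\hat\mu=(1+d(x,a))^{-2p}\,d\mu$. We need the following combination of
Theorems~1.1, 1.2 and~7.4 in Bj\"orn--Bj\"orn--Li~\cite{BBL}.

\begin{thm}\label{thm-BBL}
Let $X$ be complete, unbounded and annularly connected for large radii around
$a$. Assume that $\mu$ is doubling, supports a $p$-Poincar\'e inequality and
satisfies
\[
 \frac{\mu(B(a,r))}{\mu(B(a,R))}\gtrsim\Bigl(\frac rR\Bigr)^Q,\quad 1\le r\le R,
\]
for some $0<Q<2p$. Then $\hat\mu$ is doubling and supports a $p$-Poincar\'e
inequality on $\widehat X$. Moreover, $(d,\mu)$ and $(\hat d,\hat\mu)$ have the
same $p$-harmonic functions in $X$.
\end{thm}

\begin{proof}[Proof of Corollary~\ref{cor-sph}]
Let $X=\R^3$, with $a=0$ and the weight from Section~\ref{sect-weight}. It is
annularly connected, since spheres are pathconnected. For $R\ge1$,
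integrating~\eqref{eq-om-large} and~\eqref{eq-om-small} gives
$\mu(B(0,R))\simeq R^Q$, where
\[
 Q=3+s-b<4\quad\text{if }p>2,\qquad\text{and}\qquad Q=3-b<2\quad\text{if }p<2.
\]
In both cases $Q<2p$, so Theorem~\ref{thm-BBL} applies. Take $x_0=\infty$. Then
$v(x)\,\hat d(x,x_0)$ is bounded exactly when $v$ has at most linear growth, and
the functions from Theorem~\ref{thm-weight} have the required properties.
\end{proof}

\begin{remark}
The question is not settled here for the Euclidean $p$-Laplacian in unweighted
$\R^n$, $n\ge3$. Entire homogeneous solutions of that equation are constructed
e.g.\ in Kauranen--Siltakoski~\cite{KaSi}. For our method one would need a
solution of polynomial growth whose linearized equation has infinitely many
weakly coupled transient regions, and we know of none. We also do not know
whether Theorem~\ref{thm-weight} holds for $n=2$, or whether $\Z^3$ is a
counterexample for $2<p\le4$.
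\end{remark}

\end{document}
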